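\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\spn}{\mathrm{span}}

\begin{document}

\title{\bf Minimal representations of unitary operators without orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cantero, Moral and Vel\'azquez that five diagonals
are sufficient, and in general necessary, to represent a unitary operator. Necessity comes
from the fact that a unitary band matrix with one subdiagonal and $q$ superdiagonals splits
into blocks of order at most $q+1$. This fact was originally deduced from a parametrization
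of all isometric Hessenberg matrices. We obtain it from a single identity between subspaces,
without computing any matrix entry.
\end{abstract}

\medskip

\noindent{\it AMS Mathematics Subject Classification}: 47B36, 15B10, 42C05.

\section{Introduction}

A bounded self-adjoint operator is an orthogonal sum of operators with tri-diagonal
matrices, and it is natural to ask how many diagonals are needed in the unitary case. We call
a matrix $(u_{i,j})$ $(p,q)$-diagonal when its non-zero entries satisfy $-q\le i-j\le p$. We
call it $n$-diagonal when this holds with $p+q+1=n$ and $|p-q|\le1$. The minimal
representations of a class of operators are said to be $n$-diagonal if $n$ is the least
number of diagonals that suffices for the whole class.

Five diagonals suffice for unitary operators. This was found for finite matrices by
Bunse-Gerstner and Elsner \cite{BuEl91}, developed by Watkins \cite{Wa93}, and rediscovered
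through orthogonal polynomials on the unit circle by Cantero, Moral and Vel\'azquez
\cite{CMV03}. The history is told in \cite{Si07}. Bourget, Howland and Joye \cite{BoHoJo03}
showed that three diagonals are too few, and Simon conjectured the same for four. Cantero,
Moral and Vel\'azquez settled the conjecture in \cite[Theorem 3.9 and Corollary 3.10]{CMV05}.
They proved that a unitary $(1,q)$-diagonal or $(p,1)$-diagonal matrix always splits into
finite blocks, so the minimal representations are five-diagonal.

Their proof of this splitting begins with an inductive determination of every entry of an
isometric Hessenberg matrix in terms of two sequences of parameters. The description is then
transferred to finite matrices, and the decomposable matrices are identified. Finally, the
band condition is shown to annihilate a tail of the parameters, which contradicts unitarity.
The later accounts \cite[Theorem 3.6]{KiNe07} and \cite[Section 2]{Si07} quote the result
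from \cite{CMV05} without proof, and we know of no simpler proof in the literature.

Our contribution is to remove all these steps. In the $(1,q)$-diagonal case, the first row
of the matrix tells where the first block ends, and one line verifies it. The closest earlier
idea that we know is due to Killip and Nenciu \cite[proof of Theorem 3.2]{KiNe07}. When
reducing a finite unitary matrix to five-diagonal form, they use the last non-zero entry of a
row, together with orthogonality, to force zeros below it. The underlying principle, that two
orthogonal rows cannot overlap in exactly one position, is standard in combinatorial matrix
theory \cite{BeBrSh93,SeSz07}.

Section 2 proves that five diagonals suffice. The Gram--Schmidt argument used there is known
\cite{Wa93,Si07}, and it is included to make the proof of the theorem complete. Section 3
proves the splitting theorem and deduces minimality. Neither section needs measures, Schur
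parameters or the spectral theorem in infinite dimension. The parametrizations of
\cite{CMV05}, which have other uses, are not reproved here.

Let us fix the notation. Hilbert spaces are complex. As in \cite{CMV05}, matrices are finite
or semi-infinite, with indices starting at $1$, and orthogonal sums are allowed. Thus a
$(p,q)$-diagonal representation of an operator expresses it as an orthogonal sum of operators,
each of which has a $(p,q)$-diagonal matrix in some orthonormal basis. Given a finite or
infinite orthonormal basis $e_1,e_2,\dots$, we write
$$
E_0:=\{0\}, \qquad E_n:=\spn\{e_1,\dots,e_n\},
$$
where $E_n$ means the whole space if $n$ exceeds its dimension.

\section{Band representations of unitary operators}

The matrix of a unitary operator $U$ in an orthonormal basis $(e_n)$ has the entries
$$
u_{i,j}=\langle Ue_j,e_i\rangle=\langle e_j,U^{-1}e_i\rangle .
$$
Hence it is $(p,q)$-diagonal if and only if
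\begin{equation}\label{FLAG}
UE_n\subset E_{n+p}, \qquad U^{-1}E_n\subset E_{n+q}, \qquad n\ge0.
\end{equation}
Both halves of the theorem will be read from these inclusions.

\begin{prop}\label{FIVE}
Every unitary operator $U$ has a five-diagonal representation. A single matrix is enough if
$U$ has a cyclic vector, that is, a vector $v$ such that $\spn\{U^jv:j\in\Z\}$ is dense.
\end{prop}

\begin{proof}
For $v\ne0$, let $V_k$ be the span of the first $k$ terms of the sequence
$$
v,\ Uv,\ U^{-1}v,\ U^2v,\ U^{-2}v,\ \dots
$$
The exponents of these $k$ terms are the integers in $(-k/2,k/2]$, so
$U^{\pm1}V_k\subset V_{k+2}$. Orthonormalize the sequence, skipping any term that depends
linearly on the previous ones. This gives an orthonormal basis $(e_n)$ of its closed span
$\cH_v$, which is invariant under $U^{\pm1}$. Each $E_n$ equals some $V_k$, and then
$V_{k+2}\subset E_{n+2}$ because two more terms produce at most two more basis vectors. Thus
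(\ref{FLAG}) holds on $\cH_v$ with $p=q=2$.

By Zorn's lemma there is a maximal family of mutually orthogonal subspaces of the form
$\cH_v$. The orthogonal complement of their sum is invariant under $U^{\pm1}$. It must be
zero, since for any $w\neq0$ in it we could add $\cH_w$ to the family.
\end{proof}

\section{Band Hessenberg matrices and minimality}

We now come to the splitting theorem, in the generality of \cite[Theorem 3.9]{CMV05}.

\begin{thm}\label{BAND}
Let $U$ be a finite or semi-infinite unitary matrix which is $(p,q)$-diagonal, with $p=1$ or
$q=1$. Then $U$ is block diagonal, and each block has order at most $p+q$.
\end{thm}

\begin{proof}
Taking adjoints exchanges $p$ and $q$, so we may assume $p=1$. Let $(e_n)$ be the canonical
basis, and let $m$ be the least index such that $U^{-1}e_1\in E_m$. By (\ref{FLAG}),
$1\le m\le q+1$. The minimality of $m$ gives $E_m=E_{m-1}+\C\,U^{-1}e_1$. Applying $U$ and
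using (\ref{FLAG}) again,
\begin{equation}\label{KEY}
UE_m=UE_{m-1}+\C\,e_1\subset E_m .
\end{equation}
Comparing dimensions, $UE_m=E_m$, so the unitary $U$ also maps $E_m^\bot$ onto itself.
Therefore $U$ is the direct sum of a block of order $m\le q+1$ and a unitary $(1,q)$-diagonal
matrix, possibly empty. Repeat the argument on the latter. Each step removes at least one
index from the beginning, so the blocks exhaust $U$.
\end{proof}

The main theorem follows at once.

\begin{cor}\label{MIN}
A unitary operator with a $(1,q)$-diagonal or $(p,1)$-diagonal representation has pure point
spectrum. Consequently, the least number of diagonals that suffices to represent all unitary
operators is five.
\end{cor}

\begin{proof}
By Theorem \ref{BAND}, such an operator is an orthogonal sum of finite unitary matrices, so
it has an orthonormal basis of eigenvectors. The bilateral shift $S$ on $\ell^2(\Z)$ has no
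eigenvector, because the coordinates of one would all have the same modulus. Hence $S$ has no
$(1,2)$-diagonal or $(2,1)$-diagonal representation, and four diagonals do not suffice. Five
do, by Proposition \ref{FIVE}.
\end{proof}

The proof is now complete. We close with two remarks on the scope of the statements.

\begin{rem}
{\it Size of the blocks.}
The index $m$ in (\ref{KEY}) is the position of the last non-zero entry of the first row. No
$E_k$ with $1\le k<m$ is invariant under $U$, since it would then contain $U^{-1}e_1$. So the
proof finds the finest decomposition into consecutive diagonal blocks. The bound $q+1$ is
attained by the cyclic permutation $e_1\mapsto e_2\mapsto\cdots\mapsto e_{q+1}\mapsto e_1$.
\end{rem}

\begin{rem}
{\it The conventions on representations.}
Theorem \ref{BAND} does not extend to doubly infinite matrices, as $S$ shows. Also,
orthogonal sums cannot be avoided in Proposition \ref{FIVE}, even on a separable space.
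Indeed, suppose that $U=S\oplus S$ had a single five-diagonal matrix in a basis
$(e_n)_{n\ge1}$. Take $w_1,w_2$ such that the vectors $U^jw_i$, $j\in\Z$, $i=1,2$, are
orthonormal. Choose $M$ so that $w_1$ and $w_2$ lie within distance $1/2$ of $E_M$. By
(\ref{FLAG}), the $4k+2$ vectors $U^jw_i$ with $|j|\le k$ lie within distance $1/2$ of
$E_{M+2k}$. Bessel's inequality then gives
$$
\frac34\,(4k+2)\le\sum_{n=1}^{M+2k}\ \sum_{i=1}^{2}\ \sum_{|j|\le k}
|\langle U^jw_i,e_n\rangle|^2\le M+2k,
$$
which is false for $k\ge M$.
\end{rem}

\end{document}
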